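# A short proof of chaos near a reversible homoclinic bifocus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos, Raibekas and Rodrigues proved that a non-degenerate symmetric homoclinic orbit to a bifocus of a reversible $C^2$ vector field on $\mathbb R^4$ is accompanied by chaos on any number of symbols. They also proved that networks of such orbits exhibit homoclinic, periodic and super-homoclinic switching. Their proof rests on $C^1$ linearization, on Härterich's theorem on secondary homoclinic orbits, and on the geometry of spiralling sheets. We prove both results in full without any of these. One inclination lemma for curves, obtained by rescaling, produces all the orbits needed. Beyond calculus and basic ODE theory, we quote only the stable manifold theorem.

## 1. Introduction

### Setting and statements

Let $f$ be a $C^2$ vector field on $\mathbb R^4$ with flow $\varphi^t$. We assume throughout that:

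* $f$ is *reversible*: $f\circ R=-R\circ f$ for a linear involution $R$ with $\dim\operatorname{Fix}R=2$;
* $0$ is a *bifocus*: $f(0)=0$, and $A=Df(0)$ has eigenvalues $\pm\alpha\pm i\omega$ with $\alpha,\omega>0$.

Let $W^s$ and $W^u$ be the stable and unstable manifolds of $0$. An orbit $\gamma$ homoclinic to $0$ is *symmetric* if $R\gamma=\gamma$. It is *non-degenerate* if $T_xW^s\cap T_xW^u=\mathbb Rf(x)$ for $x\in\gamma$.

A *network* is a set $\Gamma=\{0\}\cup\gamma_1\cup\dots\cup\gamma_N$, where $N\ge1$ and the $\gamma_i$ are distinct non-degenerate symmetric homoclinic orbits. Each $\gamma_i$ meets $\operatorname{Fix}R$ in one point $q_i$. A *section* for $\Gamma$ is a union $S=S_1\cup\dots\cup S_N$ of disjoint compact $R$-invariant 3-discs transverse to $f$, such that $S_i\cap\Gamma=\{q_i\}$ and $q_i\notin\partial S_i$.

A neighbourhood $U$ of $\Gamma$ is *admissible* if it is open, bounded, $R$-invariant and disjoint from every $\partial S_i$. Every neighbourhood of $\Gamma$ contains an admissible one. The *first return map* $\Pi$ sends $x\in S\cap U$ to the next point of its orbit on $S$. It is defined when this point exists and the orbit stays in $U$ up to and including it.

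The following are the two main theorems of [BRR].

**Theorem A.** *Let $\gamma$ be a non-degenerate symmetric homoclinic orbit, let $\mathcal T$ be a neighbourhood of $\gamma\cup\{0\}$, and let $N\geq2$. There is a first return map $\Pi$ as above, with $U\subset\mathcal T$, which has an invariant set $\Lambda$ that is chaotic on $N$ symbols. That is, periodic points are dense in $\Lambda$, and there is a continuous surjection $\pi:\Lambda\to\{1,\dots,N\}^{\mathbb N}$ with $\pi\circ\Pi=\mathrm{shift}\circ\pi$.*

**Theorem B.** *Let $\Gamma$ be a network with section $S$ and admissible neighbourhood $U$. For every sequence $(i_j)_{j\ge0}$ in $\{1,\dots,N\}$ there are points $a_k$ $(k\ge0)$, $p_k$ $(k\ge1)$ and $x$ in $\operatorname{Fix}R$, whose whole orbits lie in $U$, with the following properties.*

1. *(Homoclinic switching.) The orbit of $a_k$ is a non-degenerate symmetric homoclinic orbit. It meets $S$ exactly $2k+1$ times, and $\Pi^{\pm j}a_k\in S_{i_j}$ for $0\le j\le k$.*
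2. *(Periodic switching.) $\Pi^{2k}p_k=p_k$, and $\Pi^{\pm j}p_k\in S_{i_j}$ for $0\le j\le k$.*
3. *(Super-homoclinic switching.) $\Pi^{\pm j}x\in S_{i_j}$ for all $j\ge0$, and $\operatorname{dist}(\varphi^tx,\Gamma)\to0$ as $t\to\pm\infty$.*

*Moreover, $a_k\to x$ and $p_k\to x$.*

### Previous work

Devaney found horseshoes near such a loop in the Hamiltonian case [D1], and a family of symmetric periodic orbits in the reversible case [D2]. Härterich [H] proved that every neighbourhood of the loop contains infinitely many non-degenerate symmetric homoclinic orbits, each accumulated by periodic orbits.

Homburg and Lamb [HL] studied symmetric homoclinic tangles of periodic orbits. Homburg, Lamb and Turaev [HLT] proved that such tangles give the flow positive topological entropy, and noted that this applies near a bifocal loop. They do not obtain a semi-conjugacy to a shift, and refer to [BRR] for it.

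The only proof of Theorems A and B known to me is that of [BRR]. It imports three results:

* Belitskii's $C^1$ linearization theorem [B], to compute the local transition map in bipolar coordinates;
* the fact that this map sends discs to spiralling sheets [H, IR], which are then intersected with $W^s$;
* Härterich's theorem, to obtain both the network and the periodic orbits.

### What is new

The contribution of this note is the proof. All three imported results, together with the local and global transition maps, are replaced by one statement about curves, Lemma 2, which we prove from scratch.

The idea is visible in the linear system $\dot z=-\lambda z$, $\dot w=\lambda w$ on $\mathbb C^2$, with $\lambda=\alpha+i\omega$. Flowing backwards for one full turn gives the map $F(z,w)=(\mu^{-1}z,\mu w)$, where $\mu=e^{-2\pi\alpha/\omega}$. This map involves no rotation. If a curve $c(s)=(z(s),w(s))$ has $z(0)=0\ne z'(0)$, then

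$$F^n\big(c(\mu^ns)\big)\longrightarrow \big(sz'(0),0\big)\quad\text{in }C^1.$$

The limit is a line through the focus in $W^s$, and every nonzero orbit in $W^s$ crosses it transversally. So the surface swept out by $c$ under the flow accumulates in the $C^1$ sense on all of $W^s\setminus\{0\}$. It therefore meets $\operatorname{Fix}R$ near any point where $W^s$ does so transversally. Taking $c$ in $W^s$ gives homoclinic orbits, and taking $c$ in $\operatorname{Fix}R$ gives periodic orbits. In the nonlinear case, one estimate for matrix products gives the rescaled limit.

Several ideas are borrowed. The nested discs in $\operatorname{Fix}R$ come from [BRR]. Finding periodic orbits by joining $\operatorname{Fix}R$ to itself is classical; see [D2]. The rescaling is modelled on Poincaré's construction of linearizing functions at a repelling fixed point [P]. In linearizing coordinates, it is known that curves passing a bifocus are wound into helices; see [H, IR] and [Ro, §5].

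## 2. Preliminaries

Only orbits in a bounded set matter. We multiply $f$ by an $R$-invariant cut-off function equal to $1$ on a large ball, and so assume that $f$ has compact support.

**The stable manifold theorem** (see [PM, Ch. 2]). Let $E^s$ and $E^u$ be the stable and unstable planes of $A$. There is an embedded $C^1$ disc $W^s_{\rm loc}$, tangent to $E^s$ at $0$, which contains every point whose forward orbit stays close enough to $0$. Its backward images exhaust the injectively immersed surface $W^s$. Under the forward flow, points of $W^s$ and vectors tangent to $W^s$ tend to $0$ exponentially, locally uniformly on this surface. The same holds for $W^u$ in backward time. A *curve in $W^s$* will mean a $C^1$ map into this immersed surface.

**Reversibility.** We have $R\varphi^t=\varphi^{-t}R$, so $W^u=RW^s$. For $x\in\operatorname{Fix}R$,

$$\varphi^{-t}x=R\varphi^tx\qquad\text{and}\qquad Rf(x)=-f(x).$$

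Hence an orbit that meets $\operatorname{Fix}R$ at two different times is periodic. If $Rx=\varphi^{2t}x$, then $\varphi^tx\in\operatorname{Fix}R$. So a symmetric homoclinic orbit meets $\operatorname{Fix}R$ exactly once, and the non-degenerate ones correspond to the points of

$$H=\{a\in W^s\cap\operatorname{Fix}R:\ a\neq0,\ R(T_aW^s)\ne T_aW^s\}.$$

*At each $a\in H$, both $W^s$ and $W^u$ are transverse to $\operatorname{Fix}R$.* Indeed, a vector in $\operatorname{Fix}R$ that is tangent to one of them is tangent to both. It is then a multiple of $f(a)$, and it vanishes because $Rf(a)=-f(a)$.

Since $R$ exchanges $E^s$ and $E^u$, we can fix an inner product for which $E^s\perp E^u$ and $R$ is an isometry.

**Sections.** Sections exist: take for $S_i$ a small ball about $q_i$ in the hyperplane $q_i+f(q_i)^\perp$.

For any section and admissible $U$, the set $S\cap U\cap\operatorname{Fix}R$ is open in $\operatorname{Fix}R$. Indeed, a point $y\in\operatorname{Fix}R$ near a given point of this set has $\varphi^ty\in S$ for a unique small $t$. Since $\varphi^{-t}y=R\varphi^ty\in S$ as well, $t=0$.

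Orbits in $U$ cross $S$ transversally and away from its boundary. So the crossings of a compact orbit segment in $U$ persist and vary continuously under perturbation, and no new ones appear. In particular, $\Pi$ has an open domain in $S$, and both $\Pi$ and the return time are continuous. Return times have a positive lower bound, and $\Pi^{-1}=R\Pi R$.

## 3. An inclination lemma for curves

Put

$$\tau=2\pi/\omega,\qquad \mu=e^{-\alpha\tau}<1,\qquad F=\varphi^{-\tau},\qquad M(x)=\mu\,DF(x).$$

The matrix $L=M(0)=\mu e^{-\tau A}$ equals $I$ on $E^s$ and $\mu^2I$ on $E^u$, so $\|L\|=1$. Since $f$ is $C^2$ with compact support, $M$ has a Lipschitz constant $K>0$.

**Lemma 1.** *Let $\delta>0$ be small enough, and let $b\in W^u$ satisfy $\sum_{k\ge0}|F^kb|\le\delta$. Define*

$$g_n(u)=F^n(b+\mu^nu)\qquad(u\in\mathbb R^4,\ |u|\le\delta).$$

*A subsequence of $(g_n)$ converges in $C^1$ to a map $g$ into $W^s_{\rm loc}$, with $g(0)=0$ and $\ker Dg(0)=T_bW^u$. Moreover,*

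$$|\varphi^{j\tau}g_n(u)|\le|F^{n-j}b|+2\mu^j\delta\qquad(0\le j\le n).\tag{1}$$

*Proof.* We have $\|M(x)\|\le1+K|x|\le e^{K|x|}$. Suppose that $\sum|x_k|$ and $\sum|y_k|$ are at most $1/K$. Changing one factor at a time, and using $e^2<8$, we get

$$\|M(x_{n-1})\cdots M(x_0)-M(y_{n-1})\cdots M(y_0)\|\le8K\sum_{k<n}|x_k-y_k|.\tag{2}$$

By the chain rule,

$$Dg_n(u)=M(x_{n-1})\cdots M(x_0),\qquad\text{where } x_k=g_k(\mu^{n-k}u).$$

Take $\delta\le(1-\mu)/(32K)$. We show by induction that

$$\|Dg_n(u)-L^n\|\le\tfrac12,\tag{3}$$

which implies that $g_n$ is 2-Lipschitz. The case $n=0$ is trivial. If (3) holds for all indices below $n$, then

$$\sum_{k<n}|x_k|\le\sum_{k<n}\big(|F^kb|+2\mu^{n-k}\delta\big)\le\frac{2\delta}{1-\mu}\le\frac1{16K},$$

and (2) with all $y_k=0$ gives (3) for $n$.

Now apply (2) with $y_k=g_k(\mu^{n-k}u')$. This gives

$$\|Dg_n(u)-Dg_n(u')\|\le \frac{16K}{1-\mu}\,|u-u'|.$$

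Also $g_n(0)=F^nb\to0$. By the Arzelà–Ascoli theorem, a subsequence converges in $C^1$ to a map $g$ with $g(0)=0$.

Since $\varphi^{j\tau}g_n(u)=g_{n-j}(\mu^ju)$ and $g_{n-j}$ is 2-Lipschitz, (1) holds. In the limit, $|\varphi^{j\tau}g(u)|\le2\mu^j\delta$ for all $j\ge0$. Hence $g$ takes values in $W^s_{\rm loc}$ if $\delta$ is small.

Finally, $Dg(0)$ is a limit of the matrices $\mu^nDF^n(b)$, so it vanishes on the plane $T_bW^u$. By (3) it is injective on the plane $E^s$. Its kernel is therefore exactly $T_bW^u$. ∎

**Lemma 2.** *Let $a\in H$, and let $c$ be a $C^1$ curve in $\mathbb R^4$ with $b=c(0)\in W^u$ and $v=c'(0)\notin T_bW^u$. There are sequences $x_n\to a$ in $\operatorname{Fix}R$, $s_n\to0$ and $T_n\to\infty$ such that*

$$\varphi^{T_n}x_n=c(s_n),$$

*and the following hold.*

*(i) For each neighbourhood $V$ of $0$ there is $t_0$, independent of $n$, such that $\varphi^tx_n\in V$ whenever $t_0\le t\le T_n-t_0$.*

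*(ii) If $c$ is a curve in $W^s$, then $x_n\in H$ for large $n$.*

*Proof.* Replacing $c$ by $F^m\circ c$ only shifts $T_n$ and $t_0$ by a constant. So we may assume that Lemma 1 applies to $b$. We let $n$ run through the subsequence it provides.

*Step 1: the orbit of $a$ crosses the curve $s\mapsto g(sv)$.* Choose a plane $E$ that contains $v$ and is complementary to $T_bW^u$. By Lemma 1, $h=g|_E$ is a $C^1$ chart of $W^s_{\rm loc}$ near $0$. For large $t$ write $\varphi^ta=h(y(t))$, where $0\ne y(t)\to0$. Then

$$Dh(y)\dot y=f(h(y))=A\,Dh(0)y+o(|y|).$$

As $Dh$ is continuous and $Dh(0):E\to E^s$ is an isomorphism, $\dot y=A'y+o(|y|)$ with $A'$ conjugate to $A|_{E^s}$. Identify $E$ linearly with $\mathbb C$ so that $A'$ is multiplication by $-\alpha+i\omega$. Then

$$\frac d{dt}\arg y=\operatorname{Im}\frac{\dot y}{y}\longrightarrow\omega\ne0.$$

So $y(t)$ crosses the line $\mathbb Rv$ transversally at arbitrarily late times. Fix one such crossing $y(t_*)=s_*v$, with $|s_*v|<\delta$. The map

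$$G(s,t)=\varphi^{-t}g(sv)$$

sends $(s_*,t_*)$ to $a$. Since the crossing is transverse, $DG(s_*,t_*)$ maps $\mathbb R^2$ isomorphically onto $T_aW^s$.

*Step 2: the intersection with $\operatorname{Fix}R$ persists.* The curves $u_n(s)=\mu^{-n}\big(c(\mu^ns)-b\big)$ converge to $s\mapsto sv$ in $C^1$ on bounded intervals. Hence the maps

$$G_n(s,t)=\varphi^{-t-n\tau}c(\mu^ns)=\varphi^{-t}g_n(u_n(s))$$

converge to $G$ in $C^1$ near $(s_*,t_*)$.

The plane $T_aW^s$ is transverse to $\operatorname{Fix}R$, and transverse intersections persist under $C^1$-small perturbations. So for large $n$ there are $(\sigma_n,\theta_n)\to(s_*,t_*)$ with

$$x_n:=G_n(\sigma_n,\theta_n)\in\operatorname{Fix}R.$$

Then $x_n\to a$, and $\varphi^{T_n}x_n=c(s_n)$ with $s_n=\mu^n\sigma_n$ and $T_n=\theta_n+n\tau$.

*Proof of (i).* By (1), we have $|\varphi^{\theta_n+j\tau}x_n|\le|F^{n-j}b|+2\mu^j\delta$. This is as small as we wish once both $j$ and $n-j$ are large. The intermediate times are covered because $\varphi^t(y)\to0$ as $y\to0$, uniformly for $0\le t\le\tau$. Since $(\theta_n)$ is bounded, (i) follows.

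*Proof of (ii).* If $c$ is a curve in $W^s$, then $G_n$ parametrizes a piece of $W^s$. So $x_n\in W^s$, and

$$T_{x_n}W^s=\operatorname{im}DG_n(\sigma_n,\theta_n)\longrightarrow T_aW^s.$$

The limit plane is not $R$-invariant, so neither is $T_{x_n}W^s$ for large $n$. ∎

## 4. Proof of Theorem B

Let $U_j=\{y\in U:\operatorname{dist}(y,\Gamma)<2^{-j}\}$. Let $X_k$ be the set of $y\in S_{i_0}\cap U\cap\operatorname{Fix}R$ such that, for every $0\le j<k$:

* $\Pi^{j+1}y$ is defined and lies in $S_{i_{j+1}}$;
* the orbit segment from $\Pi^jy$ to $\Pi^{j+1}y$ lies in $U_j$.

By §2, $X_k$ is open in $\operatorname{Fix}R$. We construct points $a_k\in H$ and closed discs $D_0\supset D_1\supset\cdots$ in $\operatorname{Fix}R$ such that

* **(a)** $D_k\subset X_k$, and $D_k$ has centre $a_k$ and positive radius at most $2^{-k}$;
* **(b)** the forward orbit of $\Pi^ka_k$ stays in $U_k$ and never returns to $S$.

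Start with $a_0=q_{i_0}$ and a small disc $D_0$. Suppose that $a_k$ and $D_k$ have been constructed, and put $b=q_{i_{k+1}}$.

**Appending a symbol.** Let $c$ be any $C^1$ curve in $S_{i_{k+1}}$ with $c(0)=b$ and $c'(0)\notin T_bW^u$. Apply Lemma 2 to $a_k$ and $c$. We claim that for large $n$,

$$x_n\in X_{k+1}\cap\operatorname{int}D_k\qquad\text{and}\qquad\Pi^{k+1}x_n=c(s_n).\tag{4}$$

Use Lemma 2(i) with $V=U_k\setminus S$. Enlarge $t_0$ so that it exceeds the time at which $a_k$ reaches $\Pi^ka_k$. The orbit segment from $x_n$ to $c(s_n)$ then has three pieces.

* The first has duration $t_0$ and converges to $\varphi^{[0,t_0]}(a_k)$.
* The second lies in $U_k\setminus S$.
* The third has duration $t_0$ and converges to $\varphi^{[-t_0,0]}(b)$, which lies in $\Gamma$ and meets $S$ only at $b$.

For large $n$ we have $x_n\in\operatorname{int}D_k\subset X_k$. By (b) and this decomposition, after its $k$-th return the orbit of $x_n$ stays in $U_k$ and misses $S$ until it reaches $c(s_n)$. This proves (4).

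We use (4) for two curves.

**A curve in $\operatorname{Fix}R$.** Take $c(s)=b+sv$ with $0\ne v\in\operatorname{Fix}R$ and $s$ small. By §2, this curve lies in $S_{i_{k+1}}$, and $v\notin T_bW^u$. Let $p_{k+1}=x_n$ for a large $n$. Then $p_{k+1}\in X_{k+1}\cap D_k$, and both $p_{k+1}$ and $\Pi^{k+1}p_{k+1}$ lie in $\operatorname{Fix}R$. Therefore

$$\Pi^{-(k+1)}p_{k+1}=R\,\Pi^{k+1}p_{k+1}=\Pi^{k+1}p_{k+1},$$

so $p_{k+1}$ is fixed by $\Pi^{2(k+1)}$.

**A curve in $W^s$.** The surface $W^s$ is tangent to $f$, so it cuts $S_{i_{k+1}}$ transversally in a regular curve $c$ through $b$. The vector $c'(0)\in T_bW^s$ is not parallel to $f(b)$. By non-degeneracy, $c'(0)\notin T_bW^u$.

The forward orbit of $c(s_n)$ converges to that of $b$, uniformly on $[0,\infty)$. So for large $n$ it stays in $U_{k+1}$ and never returns to $S$. Also $x_n\in H$ for large $n$, by Lemma 2(ii). Let $a_{k+1}=x_n$ for a large $n$, and let $D_{k+1}$ be a small closed disc about it inside $X_{k+1}\cap D_k$. Then (a) and (b) hold for $k+1$, and the induction is complete.

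**Conclusion.** The discs $D_k$ shrink to a point $x$, and $a_k\to x$, $p_k\to x$. Since $x$ lies in every $X_k$, we have $\Pi^jx\in S_{i_j}$ for all $j\geq0$, and the forward orbit of $\Pi^jx$ stays in $U_j$. Hence $\operatorname{dist}(\varphi^tx,\Gamma)\to0$ as $t\to+\infty$.

The forward itineraries of $a_k$ and $p_k$ are as required because both points lie in $X_k$. By (b), $a_k$ has no further returns. Finally, all these points lie in $\operatorname{Fix}R$, and $U$, $\Gamma$ and each $S_i$ are $R$-invariant. Applying $R$ gives the statements for negative time, and shows that the whole orbits lie in $U$. ∎

## 5. Proof of Theorem A

We may assume that $\mathcal T$ is open. Apply Theorem B to the one-loop network $\{0\}\cup\gamma$, with an admissible neighbourhood inside $\mathcal T$. The orbits of $a_0,\dots,a_{N-1}$ are non-degenerate symmetric homoclinic orbits in $\mathcal T$. They are distinct, since they cross the section $1,3,\dots,2N-1$ times. Together with $0$ they form a network $\Gamma\subset\mathcal T$ with $N$ loops.

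Choose a section $S=S_1\cup\dots\cup S_N$ for $\Gamma$ and an admissible neighbourhood $U\subset\mathcal T$. Let $\Pi$ be the first return map. It is a homeomorphism of the set $\Omega$ of points at which all iterates $\Pi^j$, $j\in\mathbb Z$, are defined.

Let $\Lambda$ be the closure in $\Omega$ of the set of periodic points of $\Pi$. Then $\Pi(\Lambda)=\Lambda$, and periodic points are dense in $\Lambda$. For $y\in\Lambda$, define $\pi(y)=(i_j)_{j\ge0}$ by the condition $\Pi^jy\in S_{i_j}$. Clearly $\pi\circ\Pi=\mathrm{shift}\circ\pi$. The map $\pi$ is continuous because $\Pi$ is continuous and the $S_i$ are disjoint compact sets.

Given any sequence, Theorem B applied to $\Gamma$ provides a point $x\in\Omega$ with that itinerary, which is the limit of the periodic points $p_k$. Hence $x\in\Lambda$, and $\pi$ is onto. ∎

**Remark.** As in [BRR], the symbols are $N$ disjoint compact cross-sections to a network of homoclinic orbits. Also as there, $\Lambda$ is not compact and its return times are unbounded. Theorem A therefore does not by itself give positive entropy for the flow; for that, see [HLT].

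## References

[B] G. R. Belitskii, *Functional equations and conjugacy of local diffeomorphisms of finite smoothness class*, Funkcional. Anal. i Priložen. 7 (1973), 17–28.

[BRR] P. G. Barrientos, A. Raibekas and A. A. P. Rodrigues, *Chaos near a reversible homoclinic bifocus*, Dyn. Syst. 34 (2019), 504–516; arXiv:1810.06359.

[D1] R. L. Devaney, *Homoclinic orbits in Hamiltonian systems*, J. Differential Equations 21 (1976), 431–438.

[D2] R. L. Devaney, *Blue sky catastrophes in reversible and Hamiltonian systems*, Indiana Univ. Math. J. 26 (1977), 247–263.

[H] J. Härterich, *Cascades of reversible homoclinic orbits to a saddle-focus equilibrium*, Physica D 112 (1998), 187–200.

[HL] A. J. Homburg and J. S. W. Lamb, *Symmetric homoclinic tangles in reversible systems*, Ergodic Theory Dynam. Systems 26 (2006), 1769–1789.

[HLT] A. J. Homburg, J. S. W. Lamb and D. V. Turaev, *Symmetric homoclinic tangles in reversible dynamical systems have positive topological entropy*, Adv. Math. 464 (2025), 110131; arXiv:2207.10624.

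[IR] S. Ibáñez and A. A. P. Rodrigues, *On the dynamics near a homoclinic network to a bifocus: switching and horseshoes*, Int. J. Bifurcation Chaos 25 (2015), 1530030.

[P] H. Poincaré, *Sur une classe nouvelle de transcendantes uniformes*, J. Math. Pures Appl. (4) 6 (1890), 313–365.

[PM] J. Palis and W. de Melo, *Geometric Theory of Dynamical Systems: An Introduction*, Springer, 1982.

[Ro] A. A. P. Rodrigues, *Strange attractors and non wandering domains near a homoclinic cycle to a bifocus*, arXiv:1801.03831.
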